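\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cBT}{\mathcal{BT}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\epsilon}
\newcommand{\GBT}{\Gamma\backslash\cBT_\bullet}

\begin{document}

\title[An elementary proof of generation by modular symbols]
{The top homology of an arithmetic quotient of the Bruhat-Tits
building and modular symbols: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kondo and Yasuda proved that the top rational homology of an arithmetic
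quotient of the Bruhat-Tits building of $\PGL_d$ in positive
characteristic lies in the span of the modular symbols. We give a short
proof, which writes a cycle explicitly as a sum of modular symbols. Its
ingredients are Nakayama's lemma, the expansion of a determinant and a
telescoping sum.

With Minkowski's lemma added, the same formula shows that modular symbols
span the whole Borel-Moore homology in top degree, and that they generate
it over $\Z$ if the group has no torsion prime to the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation needed to state the result.
Let $F$ be a global field of characteristic $p>0$ and let $K$ be its
completion at a place $\infty$. For $d\ge 1$, write $\cBT_\bullet$ for the
Bruhat-Tits building of $\PGL_d(K)$, and let $\Gamma\subset\GL_d(F)$ be an
arithmetic group (Section~\ref{sec:groups}). A basis of $F^{\oplus d}$
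determines an apartment of $\cBT_\bullet$. The image of its fundamental
class in the Borel-Moore homology of $\GBT$ is called a modular symbol.

Our purpose is to give a simple proof of the main theorem of Kondo and
Yasuda in \cite[Theorem 1 and Section 4.4]{KY1}. A more precise form is
Theorem~\ref{thm:main} below.

\begin{thm}\label{thm:intro}
Every element in the image of the canonical map
\[
H_{d-1}(\GBT,\Q)\to H^\BM_{d-1}(\GBT,\Q)
\]
is a $\Q$-linear combination of modular symbols.
\end{thm}

We know of two earlier proofs. The one in \cite{KY1} passes through the
equivariant homology of Werner's compactification of the building, and it
uses Harder's finiteness theorem for the cohomology of $\Gamma$. The one
in the later memoir \cite{KY2} gives a stronger statement. It uses
Harder-Narasimhan theory and the method of Quillen and Grayson \cite{Gra}
to identify the unstable part of $\cBT_\bullet$ with the Tits building up
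to homotopy. It then applies the Solomon-Tits theorem and two spectral
sequences, and finally compares the classes of apartments with the
universal modular symbols of Ash and Rudolph \cite{AR}. A variant of that
homotopy equivalence, for principal congruence subgroups, was recently
obtained in \cite{BV}.

The proof given here needs none of these tools, and does not even use the
contractibility of the building. A chamber $\sigma$ is a chain of lattices
$(L_j)_{j\in\Z}$. We colour a nonzero vector, or a lattice, by the residue
modulo $d$ of the largest $j$ such that $L_j$ contains it. Then $d$ vectors
have distinct colours exactly when they are a basis whose apartment
contains $\sigma$, and the $d$ vertices of a chamber have distinct colours
exactly when that chamber is $\sigma$. So apartments and single chambers
are values of one cocycle, the sign of the colouring. The cocycle relation
allows us to replace the vertices of a cycle by rational vectors, one at a
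time.

The method also gives the following result.

\begin{thm}\label{thm:BM}
\begin{enumerate}
\item The space $H^\BM_{d-1}(\GBT,\Q)$ is spanned by finitely many modular
symbols.
\item If every element of finite order in $\Gamma$ has $p$-power order,
then the group $H^\BM_{d-1}(\GBT,\Z)$ is generated by finitely many modular
symbols.
\end{enumerate}
\end{thm}

Part (1) is due to Kondo and Yasuda \cite{KY2}. In the situation of (2)
they show that the quotient by the modular symbols is killed by a power of
$p$ depending on $d$. We have not found its vanishing for general $d$ in
the literature. The second result of \cite{KY1}, on automorphic
representations, is independent of Theorem~\ref{thm:intro} and is not
treated here.

Several of the ideas we use come from elsewhere. For tuples of vectors, the
sign of the colouring is, up to conventions, the pairing with pointed
simplices used by de Shalit \cite{dS}, and the cocycle relation is the
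familiar relation of \cite{LS} and \cite{AR}. The relation holds for the
same reason as the oriented form of Sperner's lemma. Our telescoping sum is
the prism construction of elementary topology. In the proof of
Theorem~\ref{thm:BM}, the use of short vectors is modelled on the passage
from Voronoi cells to modular symbols (see \cite{AGM}), and fixed vectors of
$p$-groups appear in a similar role in \cite[II.2.9]{Serre}. What we add is
the extension of the sign to tuples that mix vectors and vertices, and the
formula \eqref{eq:main} that results from it.

Sections~\ref{sec:BT} and~\ref{sec:arith} contain the definitions and the
precise statement, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:BM} contains the proof of Theorem~\ref{thm:BM} and is not
needed for Theorem~\ref{thm:intro}. No result of the works cited above is
used in the proofs. For $d=1$ the building is a point and both theorems are
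trivial, so we assume $d\ge 2$.

\section{The Bruhat-Tits building and its apartments}\label{sec:BT}

\subsection{Chambers}
Let $\cO$ be the valuation ring of $K$ and $\varpi$ a uniformizer. Put
$V=K^{\oplus d}$ and $V_F=F^{\oplus d}$. An element $g\in\GL_d(K)$ acts on
$V$ from the left, sending the row vector $v$ to $vg^{-1}$. A lattice is a
free $\cO$-submodule $L\subset V$ of rank $d$. The vertices of
$\cBT_\bullet$ are the homothety classes $[L]$ of lattices. A set of
vertices is a simplex if the lattices in these classes are totally ordered
by inclusion. We write $\cBT_i$ for the set of $i$-simplices and call the
elements of $\cBT_{d-1}$ chambers. There are no simplices of higher
dimension, and each vertex lies in finitely many chambers.

Let $t(L)\in\Z$ be the valuation of the determinant of an $\cO$-basis of
$L$. If $L'\subset L$, then $L/L'$ has length $t(L')-t(L)$. The \emph{type}
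of $[L]$ is the class of $t(L)$ in $\Z/d\Z$, a set which we identify with
$\{1,\dots,d\}$. The lattices belonging to a chamber $\sigma$ can be
indexed in exactly one way so that
\[
L_j\supset L_{j+1},\qquad L_{j+d}=\varpi L_j,\qquad t(L_j)=j
\qquad (j\in\Z).
\]
We then write $\sigma=(L_j)$. Its vertex of type $j$ is
$x_j(\sigma)=[L_j]$. We orient every simplex by listing its vertices in
increasing order of type.

\begin{lem}\label{lem:Nak}
Let $\sigma=(L_j)$ be a chamber and let $n\in\Z$. If
$w_j\in L_j\setminus L_{j+1}$ for $n\le j<n+d$, then these $d$ vectors form
an $\cO$-basis of $L_n$.
\end{lem}
\begin{proof}
Each $L_j/L_{j+1}$ has length one, so the $w_j$ generate
$L_n/L_{n+d}=L_n/\varpi L_n$. Apply Nakayama's lemma.
\end{proof}

\subsection{Apartments}\label{sec:apt}
Let $v=(v_1,\dots,v_d)$ be a basis of $V$. The apartment $\cA_v$ consists of
the simplices all of whose lattices have the form
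$\bigoplus_i\cO\varpi^{n_i}v_i$. Let $\sigma=(L_j)$ be a chamber of $\cA_v$.
The step from $L_j$ to $L_{j+1}$ raises one exponent $n_i$ by one, and $d$
consecutive steps raise each exponent once. Let $j_i\in\Z/d\Z$ be the class
of those $j$ for which this step raises $n_i$.

The fundamental class of $\cA_v$, as defined in \cite[Section 3.2.3]{KY1},
is the sum of all its chambers, with $\sigma$ oriented by the ordering
$([L_{j_1+1}],\dots,[L_{j_d+1}])$. With respect to our orientation, the
coefficient of $\sigma$ is therefore
\begin{equation}\label{eq:coef}
\sgn(i\mapsto j_i+1)=(-1)^{d-1}\sgn(i\mapsto j_i).
\end{equation}
This chain is a cycle: a $(d-2)$-simplex of $\cA_v$ lies in exactly two
chambers of $\cA_v$, and their permutations $i\mapsto j_i$ differ by a
transposition.

\section{Arithmetic quotients and modular symbols}\label{sec:arith}

\subsection{Arithmetic groups}\label{sec:groups}
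Let $A\subset F$ be the ring of functions regular away from $\infty$. It is
discrete and cocompact in $K$, and $A^\times$ is finite. Let $\widehat A$
be its profinite completion and put $\A^\infty=\widehat A\otimes_AF$. As in
\cite{KY1}, an arithmetic group is a group $\Gamma=\GL_d(F)\cap\bK$, where
$\bK\subset\GL_d(\A^\infty)$ is a compact open subgroup. We fix one.

Since $\bK$ is compact and $\GL_d(\widehat A)$ is open,
$\Gamma\cap\GL_d(A)$ has finite index in $\Gamma$. This has two
consequences. First, $\det\gamma$ is a root of unity for $\gamma\in\Gamma$,
so that $t(\gamma L)=t(L)$ for every lattice $L$. Second,
$P=\sum_{\gamma\in\Gamma}\gamma A^{\oplus d}$ is a finitely generated,
$\Gamma$-stable $A$-submodule of $V_F$ which spans $V_F$. As
$P\subset a^{-1}A^{\oplus d}$ for some nonzero $a\in A$, we have for every
lattice $L$:
\begin{equation}\label{eq:discrete}
P\cap L\text{ is finite, and }P\cap\varpi^mL=0\text{ for all large }m.
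\end{equation}

\begin{lem}\label{lem:finite}
Let $x$ be a vertex.
\begin{enumerate}
\item The stabilizer $\Gamma_x$ is finite.
\item For a basis $v$ of $V_F$, only finitely many $\gamma\in\Gamma$ satisfy
$\gamma^{-1}x\in\cA_v$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $x=[L]$, with $L$ so large that $P\cap L$ spans $V$. Since $\Gamma_x$
preserves $t$, it preserves $L$. Hence it acts faithfully on the finite set
$P\cap L$, which proves (1).

For (2), rescale the $v_i$ so that they lie in $P$. If
$\gamma^{-1}x\in\cA_v$, then $L=\bigoplus_i\cO\varpi^{-m_i}\gamma v_i$ for
some integers $m_i$. Applying $t$, we see that $\sum_im_i$ does not depend
on $\gamma$. Since $0\ne\gamma v_i\in P\cap\varpi^{m_i}L$, the $m_i$ are
bounded above independently of $\gamma$, by \eqref{eq:discrete}. They are
therefore bounded below as well. So the vectors $\gamma v_i$, which
determine $\gamma$, lie in a fixed finite set.
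\end{proof}

\subsection{The homology of the quotient}
The simplices of $\GBT$ are the $\Gamma$-orbits of simplices of
$\cBT_\bullet$, with the induced faces. Types and orientations descend to
the quotient. Put $\cC=\Gamma\backslash\cBT_{d-1}$, and identify functions
on $\cC$ with $\Gamma$-invariant functions of a chamber. For $\tau\in\cC$,
let $\partial_j\tau\in\Gamma\backslash\cBT_{d-2}$ be the face opposite to
the vertex of type $j$.

The sign of $\partial_j\tau$ in the boundary of $\tau$ depends only on $j$,
and a $(d-2)$-simplex lacks exactly one type. Hence $H^\BM_{d-1}(\GBT,\Q)$
is the space of functions $z:\cC\to\Q$ such that
\begin{equation}\label{eq:cycle}
\sum_{\tau\in\cC,\ \partial_j\tau=\eta}z(\tau)=0
\qquad\text{for all $j$ and all }\eta\in\Gamma\backslash\cBT_{d-2}.
\end{equation}
The same description holds over $\Z$. The homology $H_{d-1}(\GBT,\Q)$ is
the subspace of those $z$ with finite support, and the canonical map is the
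inclusion.

\subsection{Modular symbols}
Let $v=(v_1,\dots,v_d)$ be a basis of $V_F$. By Lemma~\ref{lem:finite}(2),
the map $\cA_v\to\GBT$ has finite fibres. The modular symbol
\[
\beta(v_1,\dots,v_d)\in H^\BM_{d-1}(\GBT,\Z)
\]
is the pushforward of the fundamental class. Its value on an orbit of
chambers is the sum of the coefficients \eqref{eq:coef} over the chambers
of $\cA_v$ in that orbit. For linearly dependent nonzero vectors we put
$\beta(v_1,\dots,v_d)=0$.

\subsection{Main Theorem}
A \emph{weighted vector} is a finite formal sum $\sum c_u\langle u\rangle$,
where $u\in V_F\setminus\{0\}$, $c_u\in\Q$ and $\sum c_u=1$. We extend
$\beta$ to weighted vectors, multilinearly in the formal sums. A
\emph{marking} is a $\Gamma$-equivariant map $\mu$ from $\cBT_0$ to the set
of weighted vectors.

Markings exist by Lemma~\ref{lem:finite}(1). Indeed, fix
$u\in V_F\setminus\{0\}$, choose one vertex $x$ in each orbit, put
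$\mu(x)=|\Gamma_x|^{-1}\sum_{\gamma\in\Gamma_x}\langle\gamma u\rangle$,
and extend by equivariance. So the next theorem implies
Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $\mu$ be a marking and let $z\in H_{d-1}(\GBT,\Q)$. Then, in
$H^\BM_{d-1}(\GBT,\Q)$,
\begin{equation}\label{eq:main}
z=(-1)^{d-1}\sum_{\tau\in\cC}z(\tau)\,
\beta\bigl(\mu(x_1(\tau)),\dots,\mu(x_d(\tau))\bigr).
\end{equation}
Here each term is computed from any chamber in the orbit $\tau$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The colouring attached to a chamber}
Let $\sigma=(L_j)$ be a chamber. If $y$ is a nonzero vector or a lattice,
let $\nu_\sigma(y)$ be the largest $j$ such that $L_j$ contains $y$. We have
$\nu_\sigma(\varpi y)=\nu_\sigma(y)+d$. Reduction modulo $d$ thus defines a
map
\[
\chi_\sigma:Y\to\Z/d\Z,\qquad
\text{where }Y=\cBT_0\amalg(V_F\setminus\{0\}).
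\]
We call $\chi_\sigma(y)$ the \emph{colour} of $y$. For $y_1,\dots,y_d\in Y$,
put
\[
\eps_\sigma(y_1,\dots,y_d)=
\begin{cases}
\sgn(i\mapsto\chi_\sigma(y_i))&\text{if the $d$ colours are distinct},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:key}
\begin{enumerate}
\item For $y_0,\dots,y_d\in Y$, we have
\[
\sum_{i=0}^d(-1)^i\eps_\sigma(y_0,\dots,\widehat{y_i},\dots,y_d)=0.
\]
\item For a chamber $\tau$, the number
$\eps_\sigma(x_1(\tau),\dots,x_d(\tau))$ is $1$ if $\tau=\sigma$ and is $0$
otherwise.
\item For $v_1,\dots,v_d\in V_F\setminus\{0\}$, the number
$\eps_\sigma(v_1,\dots,v_d)$ is nonzero if and only if $v=(v_1,\dots,v_d)$
is a basis and $\sigma$ lies in $\cA_v$. It is then $(-1)^{d-1}$ times the
coefficient \eqref{eq:coef}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $e_1,\dots,e_d$ be the standard basis of $\Z^{\oplus d}$. Then
$\eps_\sigma(y_1,\dots,y_d)$ is the determinant with rows
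$e_{\chi_\sigma(y_i)}$. The square matrix with rows
$(1,e_{\chi_\sigma(y_i)})$, $0\le i\le d$, has two equal rows, because there
are only $d$ colours. Expand its determinant along the first column.

(2) The colour of $x_j(\sigma)$ is $j$, which settles the case
$\tau=\sigma$. Conversely, suppose that the vertices of $\tau=(M_j)$ have
distinct colours. The sequence $a_j=\nu_\sigma(M_j)$ is nondecreasing and
satisfies $a_{j+1}\ne a_j$ and $a_{j+d}=a_j+d$. Hence $a_j=j+c$ for a
constant $c$. Thus $M_j\subset L_{j+c}$, and we can choose $w_j\in M_j$
outside $L_{j+c+1}$. The vectors $w_j,\dots,w_{j+d-1}$ lie in $M_j$, and
they generate $L_{j+c}$ by Lemma~\ref{lem:Nak}. So $M_j=L_{j+c}$ for all
$j$, that is, $\tau=\sigma$.

(3) Suppose that the colours are distinct. Then each $L_j\setminus L_{j+1}$
contains a vector $\varpi^mv_i$, where $v_i$ is the vector of colour $j$.
By Lemma~\ref{lem:Nak}, $v$ is a basis and every $L_j$ has the form
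$\bigoplus_i\cO\varpi^{n_i}v_i$. So $\sigma$ lies in $\cA_v$. Conversely,
let $\sigma$ lie in $\cA_v$. If $L_j=\bigoplus_i\cO\varpi^{n_i}v_i$ and the
step to $L_{j+1}$ raises $n_i$, then
$\varpi^{n_i}v_i\in L_j\setminus L_{j+1}$. Hence $\chi_\sigma(v_i)=j_i$ in
the notation of Section~\ref{sec:apt}, and the claim follows from
\eqref{eq:coef}.
\end{proof}

\subsection{Passage to the quotient}
For $y_1,\dots,y_d\in Y$, define a function $[y_1,\dots,y_d]$ on $\cC$ by
\[
[y_1,\dots,y_d](\Gamma\sigma)=
\sum_{\sigma'\in\Gamma\sigma}\eps_{\sigma'}(y_1,\dots,y_d).
\]
We check that the sum is finite. For each $y_i$ which is a vertex $[L]$, fix
an $\cO$-basis of $L$ in the dense subset $V_F$ of $V$. For any chamber
$\sigma'$, the number $\nu_{\sigma'}(L)$ is the minimum of $\nu_{\sigma'}$
on this basis, so $[L]$ has the same colour as one of these $d$ vectors. By
Lemma~\ref{lem:key}(3), the chambers $\sigma'$ with
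$\eps_{\sigma'}(y_1,\dots,y_d)\ne0$ therefore lie in the apartments of at
most $d^d$ bases of $V_F$. By Lemma~\ref{lem:finite}(2), only finitely many
of them belong to a given orbit.

Since $\chi_{\gamma\sigma}(\gamma y)=\chi_\sigma(y)$, we have
\begin{equation}\label{eq:inv}
[\gamma y_1,\dots,\gamma y_d]=[y_1,\dots,y_d]\qquad(\gamma\in\Gamma),
\end{equation}
and Lemma~\ref{lem:key}(1) gives
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^d(-1)^i[y_0,\dots,\widehat{y_i},\dots,y_d]=0.
\end{equation}
We allow weighted vectors as entries, by multilinearity. Both identities
remain true; for \eqref{eq:cocycle}, this is because the coefficients of a
weighted vector add up to $1$.

\subsection{The telescoping sum}\label{sec:telescope}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a chamber $\tau$, write $x_j=x_j(\tau)$ and $\mu_j=\mu(x_j)$, and put
\[
T_k(\tau)=[\mu_1,\dots,\mu_k,x_{k+1},\dots,x_d]\qquad(0\le k\le d).
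\]
By \eqref{eq:inv}, this depends only on the orbit of $\tau$. By
Lemma~\ref{lem:key}(2), $T_0(\tau)$ is the characteristic function of that
orbit. By Lemma~\ref{lem:key}(3),
$T_d(\tau)=(-1)^{d-1}\beta(\mu_1,\dots,\mu_d)$. So the two sides of
\eqref{eq:main} are the values of $\sum_{\tau\in\cC}z(\tau)T_k(\tau)$ for
$k=0$ and $k=d$. We show that this sum does not depend on $k$.

Let $1\le k\le d$ and apply \eqref{eq:cocycle} to the $(d+1)$-tuple
\[
(\mu_1,\dots,\mu_k,x_k,\dots,x_d).
\]
Deleting $x_k$ gives $T_k(\tau)$, and deleting its neighbour $\mu_k$ gives
$T_{k-1}(\tau)$. For $j\ne k$ there is just one entry with subscript $j$;
let $R_{k,j}(\tau)$ be the symbol obtained by deleting it. Then
\[
T_k(\tau)-T_{k-1}(\tau)=\sum_{j\ne k}\pm R_{k,j}(\tau),
\]
with signs that depend only on $j$ and $k$. The symbol $R_{k,j}(\tau)$
involves neither $x_j$ nor $\mu_j$. By \eqref{eq:inv} and the equivariance
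of $\mu$, it depends only on
$\partial_j\tau\in\Gamma\backslash\cBT_{d-2}$. Grouping the terms according
to $\partial_j\tau$ and using \eqref{eq:cycle}, we obtain
$\sum_{\tau\in\cC}z(\tau)R_{k,j}(\tau)=0$. Theorems~\ref{thm:main}
and~\ref{thm:intro} follow.
\end{proof}

\section{The Borel-Moore homology}\label{sec:BM}

In this section we prove Theorem~\ref{thm:BM}. We show that, for a marking
by short vectors, \eqref{eq:main} holds with no condition on the support of
$z$.

\subsection{Short vectors}\label{sec:short}
Let $|\cdot|$ be the normalized absolute value of $K$, and give $V$ the Haar
measure for which a lattice $L$ has volume $|\varpi|^{t(L)}$. The subgroup
$P$ is discrete and cocompact in $V$. Replacing $P$ by $a^{-1}P$, with
$a\in A$ and $|a|$ large, we may assume that its covolume is less than
$|\varpi|^d$. A lattice $L$ with $t(L)\le d$ then cannot inject into $V/P$,
so $P\cap L\ne0$ (Minkowski's lemma).

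For a vertex $x$, put $P(x)=P\cap L$, where $L$ is the representative of $x$
with $1\le t(L)\le d$. This is a nonzero finite $p$-group, and
$P(\gamma x)=\gamma P(x)$. We fix a marking $\mu$ such that $\mu(x)$
involves only vectors of $P(x)$, as follows. For Theorem~\ref{thm:BM}(1),
let $\mu(x)$ be the average of $\langle u\rangle$ over the nonzero
$u\in P(x)$. In the situation of Theorem~\ref{thm:BM}(2), $\Gamma_x$ is a
finite $p$-group, so it fixes some nonzero $u\in P(x)$. We then put
$\mu(x)=\langle u\rangle$ for one $x$ in each orbit, and extend by
equivariance.

For a chamber $\tau=(M_j)$, let $Y(\tau)\subset Y$ consist of the vertices
of $\tau$ and the nonzero vectors of $P\cap M_1$. All the $T_k(\tau)$ and
$R_{k,j}(\tau)$ are linear combinations of symbols with entries in
$Y(\tau)$.

\subsection{Two finiteness statements}

\begin{lem}\label{lem:local}
Given a chamber $\sigma$, only finitely many chambers $\tau$ satisfy
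$\chi_\sigma(Y(\tau))=\Z/d\Z$.
\end{lem}
\begin{proof}
Write $\sigma=(L_j)$ and choose $n$ with $P\cap L_n=0$. Let $\tau=(M_j)$ be
as in the statement. The lattice $L_n$ contains no nonzero vector of $P$,
and hence none of $M_1,\dots,M_d$. So for each residue class modulo $d$
there is a nonzero $w\in M_1$ such that $\nu_\sigma(w)$ lies in that class
and is less than $n$. Multiplying these vectors by positive powers of
$\varpi$, we find that $M_1$ meets $L_j\setminus L_{j+1}$ for
$n\le j<n+d$. By Lemma~\ref{lem:Nak}, $L_n\subset M_1$. The quotient has
length $n-1$, so $L_n\subset M_1\subset\varpi^{1-n}L_n$. This leaves
finitely many possibilities for $M_1$, and hence for $\tau$.
\end{proof}

\begin{lem}\label{lem:global}
We have $T_d(\tau)=0$ for all but finitely many $\tau\in\cC$.
\end{lem}
\begin{proof}
Let $S$ be the set of bases $v$ of $V_F$ with all $v_i\in P$ and
$|\det v|\le1$. We first show that $\Gamma\backslash S$ is finite. For
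$v\in S$, the covolume of $\Lambda=\bigoplus_iAv_i$ is at most that of
$A^{\oplus d}$. So $[P:\Lambda]\le B$ for an integer $B$ independent of $v$.
Fix a nonconstant $s\in A$. By the pigeonhole principle, every element of
$P/\Lambda$ is killed by $b=\prod_{0\le i<j\le B}(s^j-s^i)\ne0$. As $P/bP$
is finite, only finitely many $\Lambda$ occur. The $A$-bases of a given
$\Lambda$ form one orbit under $\Aut_A(\Lambda)$. This group lies in a
conjugate of the compact group $\GL_d(\widehat A)$, and $\bK$ is open, so
$\Gamma\cap\Aut_A(\Lambda)$ has finite index in it. Hence
$\Gamma\backslash S$ is finite.

Choose representatives of $\Gamma\backslash S$, and for each representative
$v$ choose a chamber $\sigma_v$ of $\cA_v$. If $\tau=(M_j)$ and
$T_d(\tau)\ne0$, then $P\cap M_1$ contains a basis of $V_F$. This basis
belongs to $S$, because $t(M_1)=1$. After translating $\tau$ by an element
of $\Gamma$, we may assume that it is one of the representatives $v$. Then
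$\chi_{\sigma_v}(Y(\tau))=\Z/d\Z$ by Lemma~\ref{lem:key}(3), and
Lemma~\ref{lem:local} leaves finitely many possibilities for $\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BM}}
\begin{proof}
Let $z:\cC\to\Q$ satisfy \eqref{eq:cycle}, and fix a chamber $\sigma$. If
one of the functions $T_k(\tau)$, $R_{k,j}(\tau)$ is nonzero at
$\Gamma\sigma$, then $\chi_\sigma(Y(\gamma\tau))=\Z/d\Z$ for some
$\gamma\in\Gamma$. By Lemma~\ref{lem:local}, this happens for only finitely
many $\tau\in\cC$. So all the sums in Section~\ref{sec:telescope} are finite
once they are evaluated at $\Gamma\sigma$, and the argument given there
shows that \eqref{eq:main} holds at $\Gamma\sigma$. As $\sigma$ is
arbitrary, \eqref{eq:main} holds for $z$.

By Lemma~\ref{lem:global}, the right hand side of \eqref{eq:main} lies in
the span of a finite set of modular symbols which does not depend on $z$.
This proves (1). In the situation of (2), each $\mu(x)$ is a single vector.
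So if $z$ takes values in $\Z$, the right hand side is a $\Z$-linear
combination of these modular symbols. This proves (2).
\end{proof}

\end{document}
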